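# A short proof of the explicit Vaughan mean value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Akbary and Hambrook's explicit form of Vaughan's mean value theorem, and hence of their explicit variant of the Bombieri–Vinogradov theorem. One bilinear inequality handles all the nontrivial terms of Vaughan's identity. The proof needs no Pólya–Vinogradov inequality, Perron or Fourier integral, dyadic decomposition, or division into ranges of $Q$. The only estimate quoted is the classical large sieve.

## 1. Introduction

Throughout, $x\ge4$ and $L=\log x$, so $L>4/3$. For $Q>0$ put

$$
\psi(y,\chi)=\sum_{n\le y}\Lambda(n)\chi(n),\qquad
T(x,Q)=\sum_{q\le Q}\frac q{\phi(q)}\sum_{\chi\bmod q}^{*}\max_{y\le x}|\psi(y,\chi)|,
$$

where the star restricts the sum to primitive characters. The main theorem of Akbary and Hambrook [1, Theorem 1.2] is

$$
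T(x,Q)<c_0\bigl(4x+2x^{1/2}Q^2+6x^{2/3}Q^{3/2}+5x^{5/6}Q\bigr)L^{7/2},
\qquad c_0=48.83\ldots. \tag{1}
$$

We prove the following.

**Theorem 1.** *For all $x\ge4$ and $Q>0$,*

$$
T(x,Q)<13\bigl(x+x^{5/6}Q+x^{1/2}Q^2\bigr)L^3 .
$$

Since $13<2c_0$ and $L>1$, this implies (1) in its whole range. In Section 3 we deduce a correspondingly stronger form of their Bombieri–Vinogradov variant [1, Theorem 1.3].

### Previous work

Estimates of this kind are due to Vaughan [11, 12], building on Gallagher [5]. The simplest earlier proof known to me is Vaughan's elementary one [12], presented in [3, Chapter 28] and in his notes [13]. It is the proof that [1] makes explicit.

Sharper results are known, at the price of further input. Sedunova [9] gives an explicit version of (1) with $L^{5/2}$, using an estimate of Helfgott for truncated Möbius sums. In [10] she obtains $T(x,Q)\ll_\varepsilon(x+x^{13/14+\varepsilon}Q+x^{1/2}Q^2)L^2$ using Barban–Vehov weights. I claim no record for the power of $L$. The classical argument also gives the exponent 3 when Vaughan's identity is grouped as in (7) below.

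Granville [6] proves the Bombieri–Vinogradov theorem with a simpler identity. His argument also needs the small sieve and a bilinear distribution theorem, and it does not give the power saving in (1). Bazin [2, Theorem 8] recently extended Vaughan's estimate, with an unspecified power of $L$, to convolutions of functions that are either slowly varying or supported on $[1,x^{2/3}]$. These classes are close to the two used below, but the proof in [2] follows Vaughan's method.

### What is new

The contribution is the proof. It keeps Vaughan's identity and the large sieve, and replaces the rest of the classical argument by two elementary observations.

* For monotone coefficients and nonprincipal characters, the large sieve inequality holds with the length of the sum deleted from the bound. So the "Type I" sums need no method of their own.
* After logarithms are rounded to integers, the cutoff $mn\le y$ factors exactly as a finite sum. One application of $2ab\le a^2+b^2$ then separates the variables, removes the maximum over $y$, and treats all sizes of $m$ and $n$ together.

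| Step | Vaughan's proof, as in [1, 3, 12] | Here |
|---|---|---|
| Type I sums | Pólya–Vinogradov and partial summation | Lemma 4 |
| Type II sums | Perron-type integral with an error term, then dyadic decomposition | Lemma 4 |
| The term $\mu_{\le}*\Lambda_{\le}*1$ | Split in two, one part for each method | Lemma 4 |
| Truncation point | Depends on the range of $Q$, with $Q>x^{1/2}$ treated separately | Always $x^{1/3}$ |

The proof in [1] also quotes an explicit Chebyshev bound and an explicit mean square bound for truncated Möbius sums. We need neither.

Two older ideas should be credited. Factoring partial sums by means of $(1-z)^{-1/2}$ goes back to Landau's work on bounded power series [7]. Estimating the smooth factor in mean over characters is familiar from proofs that use moments of $L$-functions, such as [11].

### The quoted result

We use the large sieve inequality [8, p. 561]: for any complex numbers $a(1),\dots,a(N)$,

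$$
\sum_{q\le Q}\frac q{\phi(q)}\sum_{\chi\bmod q}^{*}\Bigl|\sum_{n\le N}a(n)\chi(n)\Bigr|^2\le (N+Q^2)\sum_{n\le N}|a(n)|^2. \tag{2}
$$

This is also the starting point of the classical proof.

## 2. Proof of Theorem 1

Fix $x$ and $Q$, and put $R=x+x^{5/6}Q+x^{1/2}Q^2$. We set aside the modulus $q=1$ and write

$$
\sum_\chi{}'=\sum_{1<q\le Q}\frac q{\phi(q)}\sum_{\chi\bmod q}^{*},
\qquad
S(f)=\sum_\chi{}'\max_{y\le x}\Bigl|\sum_{n\le y}f(n)\chi(n)\Bigr|.
$$

All the characters here are nonprincipal, and $y$ may be restricted to positive integers. The quantity $S(f)$ is a seminorm and depends only on the values of $f$ on $[1,x]$.

Call a finite sequence $a(1),\dots,a(N)$ **admissible** if it is either

* *short*: $a(n)=0$ for $n>x^{2/3}$, or
* *monotone*: $0\le a(1)\le a(2)\le\dots\le a(N)$.

**Lemma 3.** *If $a(1),\dots,a(N)$ is admissible, then*

$$
\sum_\chi{}'\Bigl|\sum_{n\le N}a(n)\chi(n)\Bigr|^2\le\bigl(\min(N,x^{2/3})+Q^2\bigr)\sum_{n\le N}|a(n)|^2 .
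$$

*Proof.* For short sequences this is (2). Suppose that $a$ is monotone, put $a(n)=0$ for $n\le0$, and fix $q>1$. The function

$$
A(n)=a(n)+a(n-q)+a(n-2q)+\cdots\qquad(n\le N)
$$

is nondecreasing. On the complete residue system $I=\{N-q+1,\dots,N\}$, the numbers $b(n)=A(n)-A(N-q)$ therefore satisfy

$$
0\le b(n)\le A(n)-A(n-q)=a(n).
$$

A nonprincipal character $\chi$ modulo $q$ sums to zero over $I$, so

$$
\sum_{n\le N}a(n)\chi(n)=\sum_{n\in I}A(n)\chi(n)=\sum_{n\in I}b(n)\chi(n).
$$

By orthogonality, $\sum_{\chi\bmod q}|\sum_{n\in I}b(n)\chi(n)|^2\le\phi(q)\sum_{n\in I}b(n)^2$. Thus the modulus $q$ contributes at most $q\sum_{n\le N}a(n)^2$. Finally, $\sum_{q\le Q}q\le Q^2$. ∎

**Lemma 4.** *If $(f(n))_{n\le x}$ and $(g(n))_{n\le x}$ are admissible and bounded by $1$ in absolute value, then their Dirichlet convolution satisfies*

$$
S(f*g)\le4RL^2 .
$$

*Proof.* **Factoring the cutoff.** Put $\ell(n)=\lfloor3x\log n\rfloor$. For positive integers $m,n,y$ with $y\le x$,

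$$
mn\le y\iff \ell(m)+\ell(n)\le\ell(y). \tag{3}
$$

The forward implication holds because $\ell(m)+\ell(n)\le\ell(mn)$. If instead $mn\ge y+1$, then

$$
\ell(m)+\ell(n)>3x\log(y+1)-2\ge3x\log y+\frac{3x}{y+1}-2\ge\ell(y).
$$

Write $(1-z)^{-1/2}=\sum_{k\ge0}w_kz^k$. The coefficients $w_k=\prod_{r=1}^k\frac{2r-1}{2r}$ are positive and decreasing. For every $k\ge0$,

$$
\sum_{r+s=k}w_rw_s=1,\qquad w_k^2\le\prod_{r=1}^k\frac{2r-1}{2r+1}=\frac1{2k+1}. \tag{4}
$$

Let $K=\lfloor3xL\rfloor$. For $0\le i\le K$, let $N_i\ge1$ be the largest integer $n\le x$ with $\ell(n)\le i$, and put

$$
F_i(\chi)=\sum_{n\le N_i}w_{i-\ell(n)}f(n)\chi(n),\qquad
G_i(\chi)=\sum_{n\le N_i}w_{i-\ell(n)}g(n)\chi(n).
$$

Then, for each positive integer $y\le x$,

$$
\sum_{mn\le y}f(m)g(n)\chi(mn)=\sum_{i+j=\ell(y)}F_i(\chi)G_j(\chi). \tag{5}
$$

Indeed, the coefficient of $f(m)g(n)\chi(mn)$ on the right is the sum of $w_rw_s$ over $r,s\ge0$ with $r+s=\ell(y)-\ell(m)-\ell(n)$. By (3) and (4), this is $1$ if $mn\le y$ and $0$ otherwise.

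**Removing $y$.** Put $D_i=N_i\bigl(\min(N_i,x^{2/3})+Q^2\bigr)$. If $i+j=\ell(y)$, then $N_iN_j\le y\le x$ by (3). In particular, one of $N_i,N_j$ is at most $x^{1/2}$. Hence

$$
D_iD_j\le x\bigl(x+(x^{1/2}+x^{2/3})Q^2+Q^4\bigr)\le x\bigl(x^{1/2}+x^{1/3}Q+Q^2\bigr)^2=R^2,
$$

and so $|F_iG_j|\le\frac R2\bigl(|F_i|^2/D_i+|G_j|^2/D_j\bigr)$. Insert this in (5) and extend the sums to all indices up to $K$. The resulting bound does not depend on $y$, so

$$
S(f*g)\le\frac R2\sum_{i=0}^K\frac1{D_i}\sum_\chi{}'\bigl(|F_i(\chi)|^2+|G_i(\chi)|^2\bigr). \tag{6}
$$

**Averaging over characters.** The weight $w_{i-\ell(n)}$ is positive and nondecreasing in $n\le N_i$, so multiplying by it preserves admissibility. Lemma 3 gives

$$
\frac1{D_i}\sum_\chi{}'|F_i(\chi)|^2\le\frac1{N_i}\sum_{n\le N_i}w_{i-\ell(n)}^2\le\sum_{n\le N_i}\frac{w_{i-\ell(n)}^2}{n},
$$

and the same holds for $G_i$. By (6) and (4),

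$$
S(f*g)\le R\sum_{n\le x}\frac1n\sum_{k=0}^K\frac1{2k+1}\le R\,(1+L)\Bigl(1+\tfrac12\log(2K+1)\Bigr).
$$

Now $2K+1\le3x^2+1\le x^3$ and $1<\frac34L$. The right side is therefore at most $R\cdot\frac74L\cdot\frac94L<4RL^2$. ∎

*Proof of Theorem 1.* Let $f_{\le}$ and $f_{>}$ denote the parts of an arithmetic function $f$ supported on $n\le x^{1/3}$ and on $n>x^{1/3}$. Put

$$
h=\Lambda_{>}*1=\log-\Lambda_{\le}*1,
$$

so that $0\le h\le\log$. Möbius inversion gives Vaughan's identity in the form

$$
\Lambda_{>}=\mu*h=\mu_{>}*h+\mu_{\le}*\log-(\mu_{\le}*\Lambda_{\le})*1. \tag{7}
$$

On $[1,x]$, each of the three terms on the right is a convolution of two admissible sequences, one bounded by $1$ and the other by $L$:

* Both $\mu_{>}$ and $h$ vanish on $[1,x^{1/3}]$. So both may be cut off at $x^{2/3}$, making them short, without changing $\mu_{>}*h$ on $[1,x]$.
* The sequence $\mu_{\le}$ is short, and $\log$ is monotone.
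* The sequence $\mu_{\le}*\Lambda_{\le}$ is short and has absolute value at most $1*\Lambda=\log$. The constant sequence $1$ is monotone.

Lemma 4 therefore gives $S(\Lambda_{>})\le12RL^3$. Trivially $S(\Lambda_{\le})\le Q^2x^{1/3}L$, and the modulus $q=1$ contributes at most $xL$ to $T(x,Q)$. Hence

$$
T(x,Q)\le12RL^3+RL<13RL^3 .\qquad∎
$$

## 3. The Bombieri–Vinogradov variant

Let $P^-(q)$ be the least prime factor of $q$, let $\psi(y)=\sum_{n\le y}\Lambda(n)$, and let $\psi(y;q,a)$ be the same sum restricted to $n\equiv a\pmod q$. Put

$$
E(q)=\max_{2\le y\le x}\ \max_{(a,q)=1}\Bigl|\psi(y;q,a)-\frac{\psi(y)}{\phi(q)}\Bigr|.
$$

Note that $E(1)=0$.

**Theorem 2.** *If $x\ge4$ and $1\le Q_1\le Q\le x^{1/2}$, then*

$$
\sum_{\substack{q\le Q\\P^-(q)>Q_1}}E(q)<45\,WL^4,\qquad\text{where}\quad
W=\frac x{Q_1}+2x^{1/2}Q+x^{5/6}\log\frac{eQ}{Q_1}.
$$

The bound for the same sum in [1, Theorem 1.3] is

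$$
c_1\Bigl(\frac{4x}{Q_1}+4x^{1/2}Q+18x^{2/3}Q^{1/2}+5x^{5/6}\log\frac{eQ}{Q_1}\Bigr)L^{9/2},\qquad c_1=119.6\ldots.
$$

This exceeds $238\,WL^4$, so Theorem 2 contains that result. The deduction from Theorem 1 is the standard one, included for completeness.

*Proof.* Let $1<q\le Q$ and $y\le x$. If $\chi$ modulo $q$ is induced by the primitive character $\chi^*$, then

$$
|\psi(y,\chi)-\psi(y,\chi^*)|\le\sum_{p\mid q}\sum_{p^k\le x}\log p\le L\,\frac{\log q}{\log2}\le L^2 .
$$

Replace $\psi(y,\chi)$ by $\psi(y,\chi^*)$ in the formula $\psi(y;q,a)=\phi(q)^{-1}\sum_\chi\overline\chi(a)\psi(y,\chi)$. The principal character then contributes $\psi(y)/\phi(q)$, so

$$
E(q)\le L^2+\frac1{\phi(q)}\sum_{\substack{d\mid q\\ d>1}}M(d),\qquad
M(d)=\sum_{\chi\bmod d}^{*}\max_{y\le x}|\psi(y,\chi)|.
$$

If $P^-(q)>Q_1$, every $d$ here exceeds $Q_1$. Writing $q=dk$ and using $\phi(dk)\ge\phi(d)\phi(k)$, we get

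$$
\sum_{\substack{q\le Q\\P^-(q)>Q_1}}E(q)\le QL^2+\sum_{k\le Q}\frac1{\phi(k)}\sum_{Q_1<d\le Q}\frac{M(d)}{\phi(d)}. \tag{8}
$$

Since $k/\phi(k)=\sum_{r\mid k}\mu^2(r)/\phi(r)$ and $\sum_{n\ge2}\frac1{n(n-1)}=1$,

$$
\sum_{k\le Q}\frac1{\phi(k)}\le(1+\log Q)\prod_p\Bigl(1+\frac1{p(p-1)}\Bigr)\le\tfrac54L\cdot e<3.4\,L.
$$

Since $1/d=1/Q+\int_d^Qt^{-2}\,dt$, Theorem 1 gives

$$
\sum_{Q_1<d\le Q}\frac{M(d)}{\phi(d)}\le\frac{T(x,Q)}Q+\int_{Q_1}^Q\frac{T(x,t)}{t^2}\,dt\le13\,WL^3 .
$$

Finally $Q\le W/4$, so the right side of (8) is at most $(0.25+44.2)WL^4<45\,WL^4$. ∎

**Remark.** The sharp form of the large sieve is not needed. Gallagher's elementary version [4] of (2), with $\pi N+Q^2$ in place of $N+Q^2$, multiplies the bounds in Lemmas 3 and 4 by at most $\pi$. The constants $13$ and $45$ then become $39$ and $133$, which still imply both theorems of Akbary and Hambrook.
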